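\documentclass[reqno]{amsart}
\usepackage{amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{Diag}}
\newcommand{\row}{\operatorname{Row}}
\newcommand{\col}{\operatorname{Col}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\CIHA}{\mathcal{CIHA}^{\rm rat}}
\newcommand{\ISA}{\mathcal{ISA}_d^{\rm rat}}

\begin{document}

\title[A short proof of the long resolvent representation]{Rational Cayley
inner Herglotz--Agler functions: a short proof of the long resolvent
representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

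\begin{abstract}
A theorem of Ball and Kaliuzhnyi-Verbovetskyi identifies the rational Cayley
inner Herglotz--Agler functions on the right poly-halfplane with the Schur
complements of matrix pencils $A_0+z_1A_1+\cdots+z_dA_d$ in which $A_0$ is
skew-Hermitian and $A_1,\ldots,A_d$ are positive semidefinite. The functions
homogeneous of degree one correspond to $A_0=0$, that is, to the
Bessmertny\u{\i} class. We give a short self-contained proof, in which the
pencil is constructed without Agler's decomposition theorem and without any
transfer-function realization. A finite-dimensional separation argument and a
trace computation produce a rational positive-kernel decomposition. The pencil
is read off from it by choosing a basis, and in the homogeneous case $A_0$ is
removed by scaling. We also prove the accompanying characterizations of the
complex and real Bessmertny\u{\i} classes by positive kernels and by unitary
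realizations.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Long resolvent representations originate in the work of
M.~F.~Bessmertny\u{\i} on multivariable electrical networks (see \cite{Bes}).
Such a representation expresses an $n\times n$ matrix-valued function of
$z=(z_1,\ldots,z_d)$ as a Schur complement
\begin{equation}\label{eq:schur}
f(z)=A_{11}(z)-A_{12}(z)A_{22}(z)^{-1}A_{21}(z)
\end{equation}
in a pencil of $(n+m)\times(n+m)$ matrices
\begin{equation}\label{eq:pencil}
A(z)=A_0+\sum_{k=1}^dz_kA_k=
\begin{bmatrix}A_{11}(z)&A_{12}(z)\\A_{21}(z)&A_{22}(z)\end{bmatrix},
\qquad \det A_{22}\not\equiv0.
\end{equation}
(If $m=0$, then $f=A$.) The functions obtained with $A_0=-A_0^*$ and
$A_1,\ldots,A_d\ge0$ form the class $\widetilde{\cB}_d^{n\times n}$. Requiring
also $A_0=0$ gives the \emph{Bessmertny\u{\i} class} $\cB_d^{n\times n}$, and
requiring further that the $A_k$ be real gives $\RR\cB_d^{n\times n}$. Every
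$f\in\cB_d^{n\times n}$ is homogeneous of degree one:
\begin{equation}\label{eq:homog}
f(\lambda z)=\lambda f(z),\qquad\lambda\in\CC\setminus\{0\}.
\end{equation}

Let $\Pi$ be the open right halfplane and
$\Omega_d=\bigcup_{|\lambda|=1}(\lambda\Pi)^d$. Kaliuzhnyi-Verbovetskyi
\cite{KV} introduced the larger class $\cB_d(\CC^n)$. Here $A_0=0$, the $A_k$
are bounded positive semidefinite operators on $\CC^n\oplus\cH$ for an
arbitrary Hilbert space $\cH$, and \eqref{eq:schur} holds on $\Omega_d$ with
$A_{22}(z)$ boundedly invertible. He asked whether the set
$\cB_d^{\rm rat}(\CC^n)$ of its rational members equals $\cB_d^{n\times n}$.

The answer involves function classes due to Agler \cite{Ag}. Throughout,
points $z,w\in\Pi^d$ are paired with points $\zeta,\omega$ of the open unit
polydisk $\DD^d$ by $z_k=(1+\zeta_k)/(1-\zeta_k)$ and
$w_k=(1+\omega_k)/(1-\omega_k)$, so that
\begin{equation}\label{eq:change}
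\overline{w}_k+z_k=
\frac{2(1-\overline{\omega}_k\zeta_k)}{(1-\overline{\omega}_k)(1-\zeta_k)}.
\end{equation}
With $f$ we associate the function $F(\zeta)=f(z)$ and the \emph{double Cayley
transform} $\cF=\cC(f)=(F-I_n)(F+I_n)^{-1}$. Let $\cC^d$ be the class of
commuting tuples $T=(T_1,\ldots,T_d)$ of Hilbert space operators with
$\|T_k\|<1$. For $F=\sum_\alpha F_\alpha\zeta^\alpha$ holomorphic on $\DD^d$,
put $F(T)=\sum_\alpha F_\alpha\otimes T^\alpha$. Then $F$ and $f$ are called
\emph{Herglotz--Agler functions}, on $\DD^d$ and on $\Pi^d$ respectively, if
\begin{equation}\label{eq:HA}
F(T)+F(T)^*\ge0,\qquad T\in\cC^d.
\end{equation}
Equivalently, $f(R)+f(R)^*\ge0$ for all commuting tuples of strictly accretive
operators $R_k=(I+T_k)(I-T_k)^{-1}$. Such $F$ and $f$ are \emph{Cayley inner}
if their values are skew-Hermitian almost everywhere on the torus $\TT^d$ and
on $(i\RR)^d$, respectively. The rational Cayley inner Herglotz--Agler
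functions form the classes $\CIHA(\DD^d,\CC^n)$ and $\CIHA(\Pi^d,\CC^n)$. The
\emph{rational inner Schur--Agler class} $\ISA(\CC^n)$ consists of the
rational $\cF$ that are holomorphic on $\DD^d$, are unitary almost everywhere
on $\TT^d$, and satisfy $\|\cF(T)\|\le1$ for $T\in\cC^d$.

A \emph{positive kernel} on a domain will mean a function $\Phi(w,z)$,
holomorphic in $(\overline{w},z)$ there, such that
$[\Phi(z^{(i)},z^{(j)})]_{i,j}\ge0$ for every finite family of points.
Identities between rational functions are understood at the points where all
the functions involved are regular.

\begin{thm}[\cite{BKV}]\label{thm:main}
One has $\widetilde{\cB}_d^{n\times n}=\CIHA(\Pi^d,\CC^n)$ and
$$\cB_d^{n\times n}=\cB_d^{\rm rat}(\CC^n)=
\{f\in\CIHA(\Pi^d,\CC^n)\colon f\text{ satisfies \eqref{eq:homog}}\}.$$
\end{thm}

The proof by Ball and Kaliuzhnyi-Verbovetskyi begins by applying Agler's
theorem \cite{Ag} to $\cC(f)$. The resulting Hilbert space decomposition is
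shown to be finite-dimensional by a matrix version of a degree bound of Knese
\cite{Kn} (see also Cole and Wermer \cite{CW}). A lurking isometry then gives a
unitary realization. After a normalization, this is converted into a
realization of $F$, and a partial Cayley transform taken from \cite{ATY} turns
the latter into a pencil. The homogeneous case is treated separately, by
adapting three proofs from \cite{KV}.

In the present paper this chain is replaced by three short steps. In
Section~\ref{sec:D} we separate a matrix built from the numerator and
denominator of $F$ from a finite-dimensional cone. This gives a decomposition
up to terms of high degree, and a trace computation shows that for Cayley
inner $F$ no such terms occur. In Section~\ref{sec:Pi} we write the
decomposition in a basis and find that it already is the relation
\eqref{eq:schur}. In Section~\ref{sec:B} we remove $A_0$ by letting
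$t\to\infty$ in $f(z)=t^{-1}f(tz)$. Section~\ref{sec:RB} covers real
coefficients. Theorems \ref{thm:Pi}, \ref{thm:B} and \ref{thm:RB} below contain
Theorem~\ref{thm:main} and all the equivalences of
\cite[Theorems 6.1, 3.1 and 4.1]{BKV}. No result from the cited papers is
assumed.

Several ideas are borrowed, however. Cone separation and the hereditary
calculus of Lemma~\ref{lem:hered} are Agler's \cite{Ag}. The cone of
Section~\ref{sec:D}, and the passage from a separating functional to a
nilpotent tuple, appear in the scalar Schur--Agler setting in Knese's paper
\cite{Kn2}, which builds on Eschmeier, Patton and Putinar \cite{EPP}. There the
decomposition holds only modulo terms of high degree. The identity
\eqref{eq:Apsi} and its use in the homogeneous case come from \cite{Bes} and
\cite[Theorem 2.7]{KV}, and the passage from a nonhomogeneous pencil to kernels
is in \cite{B}. Our construction of $A_0$ is akin to the
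lurking-isotropic-subspace method of \cite{BKV2}, but no subspace has to be
extended. Hermitian unitary realizations were found in \cite[Theorem 4.2]{KV}.
What we add is the trace argument, the direct construction of the
nonhomogeneous pencil, and the reduction by scaling.

\section{The rational Cayley inner Herglotz--Agler class over $\DD^d$}
\label{sec:D}

In this section we pass directly from the inequality \eqref{eq:HA} to a
polynomial identity.

\begin{thm}\label{thm:D}
Let $F=q/p\in\CIHA(\DD^d,\CC^n)$, where $p\not\equiv0$ is a scalar polynomial
and $q$ is a matrix polynomial, both of total degree at most $r$. Then there
are matrix polynomials $\xi_1,\ldots,\xi_d$ of degree less than $r$ such that
\begin{equation}\label{eq:poly}
\overline{p(\omega)}q(\zeta)+q(\omega)^*p(\zeta)=
\sum_{k=1}^d(1-\overline{\omega}_k\zeta_k)\xi_k(\omega)^*\xi_k(\zeta).
\end{equation}
\end{thm}

\begin{proof}
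Let $v(\zeta)=\col_{|\alpha|\le r}[\zeta^\alpha I_n]$, a matrix with
$N=n\binom{r+d}{d}$ rows. A matrix polynomial with $n$ columns and degree at
most $r$ equals $Yv$, where $Y=\row_{|\alpha|\le r}[Y_\alpha]$ lists its
coefficients. Write $pI_n=\widehat{p}\,v$ and $q=\widehat{q}\,v$, and put
$$G=\widehat{p}^{\,*}\widehat{q}+\widehat{q}^{\,*}\widehat{p}.$$
The left-hand side of \eqref{eq:poly} is then $v(\omega)^*Gv(\zeta)$.

Let $S_k$ be the $N\times N$ matrix with blocks $I_n$ in the positions
$(\alpha,\alpha+e_k)$, $|\alpha|<r$, and zeros elsewhere; here $e_k$ is the
$k$-th unit multi-index. Thus $YS_kv$ is $\zeta_kYv$ with the terms of degree
$r+1$ deleted. The $S_k$ are commuting nilpotent matrices, and comparing Taylor
coefficients in $Fp=q$ gives
\begin{equation}\label{eq:Fp}
\sum_\alpha F_\alpha\,\widehat{p}\,S^\alpha=\widehat{q}.
\end{equation}
Also, $W=\diag_{|\alpha|\le r}[(r+1-|\alpha|)I_n]$ satisfies
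$W-S_kWS_k^*=I_N$ for every $k$.

\emph{Separation.} We claim that
\begin{equation}\label{eq:cone}
G=\sum_{k=1}^d(X_k-S_k^*X_kS_k)\quad\text{for some }X_1,\ldots,X_d\ge0.
\end{equation}
Sums of this form make up a convex cone of Hermitian matrices. For any $H$,
\begin{equation}\label{eq:dual}
\tr\Big(H\sum_{k=1}^d(X_k-S_k^*X_kS_k)\Big)=
\sum_{k=1}^d\tr\big((H-S_kHS_k^*)X_k\big).
\end{equation}
For $H=W$ the right-hand side is $\sum_k\tr X_k$. Hence the $X_k$ stay bounded
along a convergent sequence in the cone, and the cone is closed.

Suppose that $G$ lies outside the cone. Then there is a Hermitian $H$ such that
$\tr HG<0$, while \eqref{eq:dual} is nonnegative for all $X_k\ge0$. The latter
means that $H\ge S_kHS_k^*$ for all $k$. Adding a small positive multiple of
$W$ to $H$, we keep $\tr HG<0$ and make every $H-S_kHS_k^*$ positive definite.
Since $S_1$ is nilpotent,
$$H>S_1HS_1^*\ge S_1^2HS_1^{*2}\ge\cdots\ge0.$$
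So $\langle x,y\rangle=xHy^*$ is an inner product on the row space
$\CC^{1\times N}$, and the operators $T_kx=xS_k$ form a tuple $T\in\cC^d$.
Identify $\CC^n\otimes\CC^{1\times N}$ with $\CC^{n\times N}$. The inner
product becomes $\langle X,Y\rangle=\tr XHY^*$, and \eqref{eq:Fp} reads
$F(T)\widehat{p}=\widehat{q}$. By \eqref{eq:HA},
$$\tr HG=\langle\widehat{q},\widehat{p}\,\rangle+
\langle\widehat{p},\widehat{q}\,\rangle=
\big\langle(F(T)+F(T)^*)\widehat{p},\widehat{p}\,\big\rangle\ge0.$$
This contradiction proves \eqref{eq:cone}.

\emph{The trace.} By Parseval's identity, $\tr G$ is the mean of
$\tr(\overline{p}q+q^*p)=|p|^2\tr(F+F^*)$ over $\TT^d$. This is zero because
$F$ is Cayley inner. Factor $X_k=Y_k^*Y_k$ and take traces in \eqref{eq:cone}.
With $\|\cdot\|_2$ denoting the Hilbert--Schmidt norm, we get
$$0=\sum_{k=1}^d\big(\|Y_k\|_2^2-\|Y_kS_k\|_2^2\big)=
\sum_{k=1}^d\sum_{|\alpha|=r}\|Y_{k,\alpha}\|_2^2.$$
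Therefore $\xi_k:=Y_kv$ has degree less than $r$, and $Y_kS_kv=\zeta_k\xi_k$
with nothing deleted. Multiplying \eqref{eq:cone} by $v(\omega)^*$ on the left
and by $v(\zeta)$ on the right gives \eqref{eq:poly}.
\end{proof}

\section{The rational Cayley inner Herglotz--Agler class over $\Pi^d$}
\label{sec:Pi}

We now construct the pencil, and so prove the first assertion of
Theorem~\ref{thm:main} in its detailed form.

\begin{thm}\label{thm:Pi}
For a $\CC^{n\times n}$-valued function $f$ of $d$ variables, the conditions
below are equivalent:
\begin{itemize}
\item[(0)] $f\in\widetilde{\cB}_d^{n\times n}$.
\item[(1)] $f\in\CIHA(\Pi^d,\CC^n)$.
\item[(2$'$)] For some rational matrix-valued functions
$\phi_1,\ldots,\phi_d$,
\begin{equation}\label{eq:decomp}
f(w)^*+f(z)=\sum_{k=1}^d(\overline{w}_k+z_k)\phi_k(w)^*\phi_k(z).
\end{equation}
\item[(3)] $\cF=\cC(f)\in\ISA(\CC^n)$.
\end{itemize}
When they hold, the pencil in {\rm(0)} can be chosen so that
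\begin{equation}\label{eq:nondeg}
(A_1)_{22}+\cdots+(A_d)_{22}\ge I_m.
\end{equation}
\end{thm}

The implication (0)$\Rightarrow$(1) uses a standard fact, which we prove first.

\begin{lem}\label{lem:hered}
If $f(w)^*+f(z)=\sum_k(\overline{w}_k+z_k)\Phi_k(w,z)$ with positive kernels
$\Phi_k$ on $\Pi^d$, then $f$ is a Herglotz--Agler function.
\end{lem}

\begin{proof}
Fixing $w$ shows that $f$ is holomorphic. By \eqref{eq:change},
$$F(\omega)^*+F(\zeta)=
\sum_{k=1}^d(1-\overline{\omega}_k\zeta_k)\Theta_k(\omega,\zeta)$$
with positive kernels
$\Theta_k=\sum_{\alpha,\beta}\Theta_{k,\beta\alpha}
\overline{\omega}^\beta\zeta^\alpha$ on $\DD^d$. Comparing coefficients, we get
for $T\in\cC^d$ the absolutely convergent expansion
$$F(T)^*+F(T)=\sum_{k=1}^d\sum_{\alpha,\beta}\Theta_{k,\beta\alpha}\otimes
T^{*\beta}(I-T_k^*T_k)T^\alpha.$$
By Cauchy's formula, the matrices
$[\Theta_{k,\beta\alpha}]_{|\beta|,|\alpha|\le s}$ are positive semidefinite.
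Since $I-T_k^*T_k\ge0$, so are the partial sums over $|\alpha|,|\beta|\le s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Pi}]
We show (1)$\Rightarrow$(2$'$)$\Rightarrow$(0)$\Rightarrow$(1), and then
(1)$\Leftrightarrow$(3).

(1)$\Rightarrow$(2$'$): Apply Theorem~\ref{thm:D} to $F=q/p$. By
\eqref{eq:change}, the functions
\begin{equation}\label{eq:phi}
\phi_k(z)=\frac{(1-\zeta_k)\xi_k(\zeta)}{\sqrt2\,p(\zeta)}
\end{equation}
satisfy \eqref{eq:decomp}.

(2$'$)$\Rightarrow$(0): Fixing $w$ shows that $f$ is rational. The rows of
$I_n,\phi_1,\ldots,\phi_d$ span a finite-dimensional vector space over $\CC$.
Select a basis from among these rows, beginning with those of $I_n$, and stack
it into an $(n+m)\times n$ matrix function $\psi=\col[I_n,g]$. Then
$\phi_k=C_k\psi$ with unique constant matrices $C_k$. Put
$$A_k=C_k^*C_k\quad(k=1,\ldots,d),\qquad
h(z)=\begin{bmatrix}f(z)\\0\end{bmatrix}-\sum_{k=1}^dz_kA_k\psi(z).$$
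Each row of $g$ is a row of some $\phi_k$, so each row of
$\begin{bmatrix}0&I_m\end{bmatrix}$ is a row of some $C_k$. This gives
\eqref{eq:nondeg}. The identity \eqref{eq:decomp} says precisely that
\begin{equation}\label{eq:isotropic}
\psi(w)^*h(z)=-h(w)^*\psi(z).
\end{equation}
The rows of $\psi$ are linearly independent, so the columns of the matrices
$\psi(w)$ together span $\CC^{n+m}$. Hence
$\sum_jM_j\psi(w^{(j)})^*=I_{n+m}$ for finitely many points $w^{(j)}$ and
constant matrices $M_j$. By \eqref{eq:isotropic},
$$h(z)=A_0\psi(z),\qquad\text{where }A_0=-\sum_jM_jh(w^{(j)})^*.$$
Now \eqref{eq:isotropic} becomes $\psi(w)^*(A_0+A_0^*)\psi(z)=0$, whence
$A_0=-A_0^*$. In terms of the pencil $A(z)=A_0+\sum_kz_kA_k$, the equality
$h=A_0\psi$ reads
\begin{equation}\label{eq:Apsi}
A(z)\psi(z)=\begin{bmatrix}f(z)\\0\end{bmatrix}.
\end{equation}
For $z\in\Pi^d$, \eqref{eq:nondeg} shows that $A_{22}(z)$ has positive definite
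real part, so it is invertible. The second block row of \eqref{eq:Apsi} gives
$g=-A_{22}^{-1}A_{21}$, and the first is then \eqref{eq:schur}.

(0)$\Rightarrow$(1): Suppose that $A_{22}(z)y=0$ for some $z\in\Pi^d$. From
$\Re(y^*A_{22}(z)y)=0$ we get $(A_k)_{22}y=0$ for $k\ge1$, and then also for
$k=0$. As $\det A_{22}\not\equiv0$, this forces $y=0$. Thus $A_{22}$ is
invertible on $\Pi^d$, and $\psi=\col[I_n,-A_{22}^{-1}A_{21}]$ is holomorphic
there. It satisfies \eqref{eq:Apsi}, so
\begin{equation}\label{eq:fpsi}
f(z)=\psi(w)^*A(z)\psi(z),\qquad f(w)^*=\psi(w)^*A(w)^*\psi(z).
\end{equation}
Adding these identities, we can apply Lemma~\ref{lem:hered} with
$\Phi_k(w,z)=\psi(w)^*A_k\psi(z)$. On $(i\RR)^d$ the matrix $A(z)$ is
skew-Hermitian, and hence so is $f(z)=\psi(z)^*A(z)\psi(z)$ off the null set
where $\det A_{22}=0$.

(1)$\Leftrightarrow$(3): Under either condition, $F$ is rational and
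holomorphic on $\DD^d$, and $F+I_n$ is invertible there. Under (1) this holds
because $F+F^*\ge0$. Under (3), $\cF$ is holomorphic and contractive, so
$\ker(I_n-\cF(\zeta))$ is independent of $\zeta$ by the maximum principle; the
assertion then follows from $I_n-\cF=2(F+I_n)^{-1}$. It remains to evaluate
$$(F+I)^*(I-\cF^*\cF)(F+I)=2(F+F^*)$$
at the tuples $T\in\cC^d$ and at almost every point of $\TT^d$.
\end{proof}

\section{Characterizations of $\cB_d^{n\times n}$}\label{sec:B}

The next theorem contains the second assertion of Theorem~\ref{thm:main}. Given
integers $m_1,\ldots,m_d\ge0$, we write
$P(z)=\diag[z_1I_{m_1},\ldots,z_dI_{m_d}]$.

\begin{thm}\label{thm:B}
For a $\CC^{n\times n}$-valued function $f$ of $d$ variables, the conditions
below are equivalent:
\begin{itemize}
\item[(0)] $f\in\cB_d^{n\times n}$.
\item[(1)] $f\in\cB_d^{\rm rat}(\CC^n)$.
\item[(1$'$)] $f\in\CIHA(\Pi^d,\CC^n)$, and \eqref{eq:homog} holds.
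\item[(2)] There are positive kernels $\Phi_k$ on $\Omega_d$, rational in
$(\overline{w},z)$, such that $\Phi_k(\lambda w,\lambda z)=\Phi_k(w,z)$ for
$\lambda\in\CC\setminus\{0\}$ and
\begin{equation}\label{eq:Bdecomp}
f(z)=\sum_{k=1}^dz_k\Phi_k(w,z).
\end{equation}
\item[(2$'$)] The identity \eqref{eq:Bdecomp} holds with
$\Phi_k(w,z)=\phi_k(w)^*\phi_k(z)$, where the $\phi_k$ are rational
matrix-valued functions, regular on $\Omega_d$, such that
$\phi_k(\lambda z)=\phi_k(z)$ for $\lambda\in\CC\setminus\{0\}$.
\item[(3)] For some $m_1,\ldots,m_d$ there is a matrix
$U=[U_{ij}]_{i,j=1,2}$ acting on $\CC^{m_1+\cdots+m_d}\oplus\CC^n$, with
$U=U^*=U^{-1}$, such that $\cF=\cC(f)$ is given by
\begin{equation}\label{eq:tf}
\cF(\zeta)=U_{22}+U_{21}(I-P(\zeta)U_{11})^{-1}P(\zeta)U_{12},
\end{equation}
and $1$ is not an eigenvalue of $\cF(0)$.
\end{itemize}
\end{thm}

\begin{proof}
We first prove (1$'$)$\Rightarrow$(0), and derive (1), (2$'$), (2) and (3) from
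(0). We then return to (1$'$) through the auxiliary condition
\begin{itemize}
\item[($*$)] $f$ is rational, and \eqref{eq:Bdecomp} holds with some positive
kernels $\Phi_k$ on $\Pi^d$.
\end{itemize}

(1$'$)$\Rightarrow$(0): Take a pencil for $f$ as in Theorem~\ref{thm:Pi},
satisfying \eqref{eq:nondeg}. For $z\in\Pi^d$ and $t>0$, the matrix
$f(z)=t^{-1}f(tz)$ is the Schur complement in
$$t^{-1}A(tz)=t^{-1}A_0+z_1A_1+\cdots+z_dA_d.$$
Let $t\to\infty$. The $(2,2)$ block of the limit is invertible by
\eqref{eq:nondeg}, so $f(z)$ is the Schur complement in $z_1A_1+\cdots+z_dA_d$.

(0)$\Rightarrow$(1) and (0)$\Rightarrow$(2$'$): We saw in the proof of
Theorem~\ref{thm:Pi} that $A_{22}$ is invertible on $\Pi^d$. Since $A_0=0$, it
is invertible on $\Omega_d$, which gives (1). The function
$\psi=\col[I_n,-A_{22}^{-1}A_{21}]$ is homogeneous of degree zero, so
\eqref{eq:fpsi} gives (2$'$) with $\phi_k=A_k^{1/2}\psi$.

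(2$'$)$\Rightarrow$(2)$\Rightarrow$($*$) is immediate.

(1)$\Rightarrow$($*$): The formula \eqref{eq:fpsi} is equally valid for
operator pencils, so we may take $\Phi_k(w,z)=\psi(w)^*A_k\psi(z)$.

(2$'$)$\Rightarrow$(3): Let $m_k$ be the number of rows of $\phi_k$, and set
$$\phi=\col_k[\phi_k],\qquad
a(z)=\begin{bmatrix}-\phi(z)\\I_n\end{bmatrix},\qquad
b(z)=\begin{bmatrix}P(z)\phi(z)\\f(z)\end{bmatrix}.$$
Then \eqref{eq:Bdecomp} says that $a(w)^*b(z)=0$. Let $U$ be $-I$ on the span
of the columns of all $a(w)$, $w\in\Pi^d$, and $I$ on its orthogonal
complement. Then $U=U^*=U^{-1}$ and $U(b+a)=b-a$. Taking $w=z$ in
\eqref{eq:Bdecomp} shows that $f+f^*\ge0$ on $\Pi^d$, so $f+I_n$ is invertible
there. With
\begin{equation}\label{eq:x}
x(\zeta)=(P(z)+I)\phi(z)(f(z)+I_n)^{-1},
\end{equation}
the equality $U(b+a)=b-a$ is equivalent to
\begin{equation}\label{eq:system}
U\begin{bmatrix}P(\zeta)x(\zeta)\\I_n\end{bmatrix}=
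\begin{bmatrix}x(\zeta)\\\cF(\zeta)\end{bmatrix}.
\end{equation}
Eliminating $x$ gives \eqref{eq:tf}, and $I_n-\cF(0)=2(F(0)+I_n)^{-1}$ is
invertible.

(3)$\Rightarrow$($*$): The function $x(\zeta)=(I-U_{11}P(\zeta))^{-1}U_{12}$
satisfies \eqref{eq:system}. Since $U$ is unitary, it follows that $\cF$ is
contractive on $\DD^d$. As at the end of the proof of Theorem~\ref{thm:Pi},
$f$ is rational and holomorphic on $\Pi^d$, and $f+I_n$ is invertible there.
Define $\phi$ on $\Pi^d$ by \eqref{eq:x}, and $a,b$ as above. Then
$U(b+a)=b-a$, and $U^2=I$ gives $U(b-a)=b+a$. Thus $Ua=-a$ and $Ub=b$. As $U$
is Hermitian, $a(w)^*b(z)=0$, which is \eqref{eq:Bdecomp} with
$\Phi_k(w,z)=\phi_k(w)^*\phi_k(z)$.

($*$)$\Rightarrow$(1$'$): Exchanging $z$ and $w$ in \eqref{eq:Bdecomp} and
taking adjoints, we get
\begin{equation}\label{eq:Badj}
f(w)^*=\sum_{k=1}^d\overline{w}_k\Phi_k(w,z).
\end{equation}
Adding \eqref{eq:Bdecomp} and \eqref{eq:Badj}, we see from
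Lemma~\ref{lem:hered} that $f$ is a Herglotz--Agler function. Comparing them at
$w=t\overline{z}$, $t>0$, gives $f(t\overline{z})^*=tf(z)$. Hence
$f(\overline{z})^*=f(z)$ and $f(tz)=tf(z)$. These identities are rational in
$z$ and $t$, so they hold identically. This proves \eqref{eq:homog}, and on
$(i\RR)^d$ we obtain $f(z)^*=f(\overline{z})=f(-z)=-f(z)$.
\end{proof}

\section{Characterizations of $\RR\cB_d^{n\times n}$}\label{sec:RB}

Call $f$ \emph{real} if $f(\overline{z})=\overline{f(z)}$. A rational function
is real exactly when it is a quotient of polynomials with real coefficients.
The constructions above preserve this property.

\begin{thm}\label{thm:RB}
The conditions of Theorem~\ref{thm:B} remain equivalent when they are
strengthened as follows. In {\rm(0)} the matrices $A_k$ are real, that is,
$f\in\RR\cB_d^{n\times n}$. In {\rm(1)} the operators $A_k$ commute with the
direct sum of the complex conjugation on $\CC^n$ and an anti-unitary involution
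of $\cH$. In {\rm(1$'$)}, {\rm(2)}, {\rm(2$'$)} and {\rm(3)}, respectively,
$f$, $\Phi_k$, $\phi_k$ and $U$ are real.
\end{thm}

\begin{proof}
Under each strengthened condition, conjugating the formula that represents $f$
shows that $f$ is real. By Theorem~\ref{thm:B}, each of them therefore implies
the strengthened (1$'$).

Conversely, let $f$ be real and satisfy (1$'$). Choose $p$ and $q$ with real
coefficients. Since $G$ and the $S_k$ are real, we may replace $X_k$ in
\eqref{eq:cone} by $(X_k+\overline{X}_k)/2$ and take $Y_k$ real. The functions
\eqref{eq:phi} are then real, and so is $\psi$. The constant matrices $C_k$ and
$A_0$ are uniquely determined by $\phi_k=C_k\psi$ and $h=A_0\psi$, so they are
real too. This gives the strengthened (0). The strengthened (1), (2$'$) and (2)
follow by the formulas in the proof of Theorem~\ref{thm:B}. Finally, for real
$\phi_k$ the span of the columns of the $a(w)$ is invariant under conjugation,
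so the reflection $U$ is real.
\end{proof}

\section{Concluding remarks}

\subsection{} The proof of Theorem~\ref{thm:D} uses \eqref{eq:HA} only for
nilpotent tuples on a space of dimension $N=n\binom{r+d}{d}$. The same number
bounds the size of the pencil. Indeed, with $\phi_k$ as in \eqref{eq:phi}, the
rows of $p(\zeta)\psi(z)$ are linearly independent $\CC^{1\times n}$-valued
polynomials in $\zeta$ of degree at most $r$, so $n+m\le N$.

\subsection{} Homogeneity plays no part in the construction of real $C_k$ and
$A_0$ in Section~\ref{sec:RB}. Hence every real $f\in\CIHA(\Pi^d,\CC^n)$ has a
real pencil with $A_0$ skew-symmetric and $A_1,\ldots,A_d\ge0$. This extension
is indicated without proof in \cite[Section 7.1]{BKV}.

\subsection{} The polydisk results that serve as intermediate steps in
\cite{BKV} were not needed here, but they can be recovered. For
$\cF=q/p\in\ISA(\CC^n)$, the proof of Theorem~\ref{thm:D} applies to
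$G=\widehat{p}^{\,*}\widehat{p}-\widehat{q}^{\,*}\widehat{q}$, since
$\tr HG=\|\widehat{p}\,\|^2-\|\cF(T)\widehat{p}\,\|^2\ge0$ and $\tr G=0$. It
yields the matrix version of the polynomial decomposition in
\cite[Theorem 2.9]{Kn}.

For $F\in\CIHA(\DD^d,\CC^n)$, formulas \eqref{eq:fpsi} and \eqref{eq:change}
provide a rational $\eta$, regular on $\DD^d$, with
$$F(\omega)^*+F(\zeta)=\eta(\omega)^*(I-P(\omega)^*P(\zeta))\eta(\zeta).$$
This identity at $(\omega,\zeta)$, $(\omega,0)$, $(0,\zeta)$ and $(0,0)$ shows
that $\eta(\zeta)-\eta(0)$ and $P(\zeta)\eta(\zeta)$ have the same Gram kernel.
So $U(\eta(\zeta)-\eta(0))=P(\zeta)\eta(\zeta)$ for a unitary matrix $U$.
Solving for $\eta$ and using $F(0)^*+F(\zeta)=\eta(0)^*\eta(\zeta)$, we arrive
at the realization of \cite[Theorem 5.1]{BKV}:
$$F(\zeta)=\tfrac12\big(F(0)-F(0)^*\big)+
\tfrac12\eta(0)^*(U-P(\zeta))^{-1}(U+P(\zeta))\eta(0).$$

\end{document}
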